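\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ql}{ql}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}

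\begin{document}

\title[Erdmann's theorem for Frobenius kernels]{Erdmann's theorem for Frobenius kernels, and the position of Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a smooth connected affine algebraic group in odd characteristic. We determine the shapes of the stable Auslander--Reiten components of the Frobenius kernels $G_r$. Apart from Nakayama blocks and blocks Morita equivalent to a tame block of $\SL(2)_1$, every component has tree class $A_\infty$. For reductive $G$ we show that, outside these blocks, all indecomposable graded subquotients of baby Verma modules and all $G_r$-indecomposable Weyl modules lie at the ends of their components. Farnsteiner and R\"ohrle had proved such statements for simple modules and baby Verma modules, and had left the case of Weyl modules open.
\end{abstract}

\maketitle

\section{Introduction}

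Let $k$ be an algebraically closed field of characteristic $p\ge3$. Let $G$ be a smooth connected affine algebraic group over $k$, and let $G_r$, $r\ge1$, be its $r$-th Frobenius kernel. A \emph{component} means a connected component of a stable Auslander--Reiten quiver. In a component of tree class $A_\infty$ the $\tau$-orbits are numbered $1,2,\dots$ from the end. This number is the \emph{quasi-length}, and modules of quasi-length $1$ are \emph{quasi-simple}.

\subsection*{Known results}
Erdmann \cite{Er} proved that every component of a wild block of a finite group has tree class $A_\infty$. For reductive $G$, the best results on $G_r$ that we know of are the following.

\begin{itemize}
\item Farnsteiner \cite{F1} showed that components of complexity at least $3$ are of type $\ZZ A_\infty$. In complexity $2$, the results of \cite{F1,F2} leave the possibilities $\ZZ A_\infty$, $\ZZ A_\infty^\infty$, $\ZZ D_\infty$ and $\ZZ\tilde A_{12}$.
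\item The main theorem of Farnsteiner and R\"ohrle \cite{FR} says that a non-projective simple module is quasi-simple or lies in a component $\ZZ\tilde A_{12}$, and that a non-projective baby Verma module is quasi-simple. They note at the end of \cite[\S4]{FR} that the position of Weyl modules is unknown.
\item For $p\ge7$, Farnsteiner \cite{F2} showed that the components for $G_rT$-modules are of type $\ZZ A_\infty$, $\ZZ A_\infty^\infty$ or $\ZZ D_\infty$, and that a component of $G_r$ contains at most one baby Verma module.
\end{itemize}
The same three infinite tree classes remain in K\"ulshammer's quantum analogue \cite{Ku}.

\subsection*{New results}
Call a block \emph{exceptional} if it is Morita equivalent to a non-simple block of $\Dist(\SL(2)_1)$, that is, to the trivial extension of the Kronecker algebra. Such a block is tame. Its stable quiver is classical, and consists of two components $\ZZ\tilde A_{12}$ and homogeneous tubes.

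Our first theorem covers all components, and $G$ need not be reductive.

\begin{Main}\label{A}
For each block $\cB$ of $\Dist(G_r)$ exactly one of the following holds.
\begin{enumerate}
\item $\cB$ is a Nakayama algebra. If $G$ is reductive, $\cB$ is then simple.
\item $G$ is reductive and $\cB$ is exceptional.
\item $\cB$ is representation-infinite, and each of its components is $\ZZ A_\infty$ or a tube $\ZZ A_\infty/\langle\tau^m\rangle$.
\end{enumerate}
In particular, all components of wild blocks have tree class $A_\infty$.
\end{Main}

Thus $\ZZ A_\infty^\infty$ and $\ZZ D_\infty$ never occur for $G_r$. Moreover, the middle term of an almost split sequence has at most two non-projective indecomposable summands. For reductive $G$ this passes to $G_rT$-modules, and removes $\ZZ D_\infty$ from the list in \cite{F2}.

For reductive $G$ with maximal torus $T$, let $\rho^\vee$ be half the sum of the positive coroots. The \emph{height} of a weight $\mu$ is $\langle\mu,\rho^\vee\rangle$. The \emph{width} of a non-zero $G_rT$-module is the difference between the largest and the smallest height of its weights.

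\begin{Main}\label{B}
Let $G$ be reductive. Let $M$ be a non-projective indecomposable $G_rT$-module whose restriction to $G_r$ lies in a non-exceptional block $\cB$. Then $M|_{G_r}$ is quasi-simple in each of the following cases.
\begin{enumerate}
\item[(a)] The width of $M$ is smaller than that of every indecomposable projective $G_rT$-module belonging to $\cB$. This holds whenever $M$ is a subquotient of a baby Verma module $\widehat Z_r(\lambda)$.
\item[(b)] For some dominant $\lambda$, $M$ is a direct summand of the Weyl module $V(\lambda)$ or of the induced module $H^0(\lambda)$, and $M_\lambda\neq0$.
\end{enumerate}
In particular, every Weyl module that is a vertex of the stable quiver of a non-exceptional block is quasi-simple.
\end{Main}

Simple modules and baby Verma modules are special cases of (a), and our proof does not use the main theorem of \cite{FR}. The bound in (a) is sharp, because $\rad P/\soc P$ has quasi-length $2$ for each indecomposable projective $P$ in $\cB$. There is no restriction on the size of $\lambda$ in (b), and $p$ need not be good.

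The method also applies to another class of finite group schemes, which includes all trigonalizable ones.

\begin{Main}\label{C}
Let $\cG$ be a finite group scheme over $k$ with a unipotent normal subgroup $\cN$ such that $\cG/\cN$ is linearly reductive. Then every non-periodic component of $\cG$ is $\ZZ A_\infty$.
\end{Main}

Theorems \ref{A} and \ref{C} fail as stated for $p=2$, where $\GG_{a(2)}$ has a component $\ZZ\tilde A_{12}$.

\subsection*{Method}
We start from Erdmann's idea \cite{Er} of testing the cokernel $C$ of an irreducible map against periodic modules. We show that a component of tree class $A_\infty^\infty$, $D_\infty$ or $\tilde A_{12}$ yields a periodic module $C$ whose thick subcategory lies in finitely many tubes. Deforming $C$ by the action of $G$ then forces a baby Verma module into these tubes, and this happens only in exceptional blocks. Theorem \ref{B} follows from Theorem \ref{A} by computing characters along a component.

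\section{Standard facts}\label{s:facts}

Let $\cG$ be a finite group scheme with group algebra $\Lambda=k\cG$. Modules are finite-dimensional unless stated otherwise. The stable category is triangulated, with shift $[1]=\Omega^{-1}$, and we write $(X,Y)$ for its morphism spaces. Its objects are represented by modules without projective summands. A \emph{periodic} module is a non-projective indecomposable $W$ with $W[n]\cong W$ for some $n>0$.

We have $\tau=\nu[-2]$, where the Nakayama functor $\nu$ is the tensor product with a one-dimensional module. The functor $\nu$ has finite order and preserves blocks. Let $\Gamma$ be the abelian group generated by $\nu$ and $[1]$, acting on isomorphism classes.

\subsection*{Supports}
See \cite{Be,FP,FS}. Let $\PP(\cG)$ be the projective variety of the finitely generated algebra $H^{\rm ev}(\cG,k)$; points are closed points. A module $Y$ has a closed support $\supp Y\subseteq\PP(\cG)$, whose dimension is the complexity of $Y$ minus one, and which is empty exactly when $Y$ is projective. Supports are invariant under $\Gamma$ and duality. We have $\supp(X\otimes Y)=\supp X\cap\supp Y$, and $(X,Y)=0$ if this set is empty. Every closed set is a support. An indecomposable module is periodic if and only if it has complexity $1$, if and only if its support is one point. We also use the classification of thick tensor ideals \cite{FP,BIKP} in the following form.

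\begin{itemize}
\item[(T)] If $\supp X\subseteq\supp Y$, then $X$ lies in the thick subcategory generated by the modules $Y\otimes V$, with $V$ arbitrary.
\end{itemize}

\subsection*{Additive functions}
See \cite{ARS,Be,HPR}. A map between non-projective indecomposables is irreducible in the module category if and only if it is so in the stable category. It is then a proper monomorphism or a proper epimorphism. A component containing a periodic module consists of periodic modules, and it is a tube if its block is representation-infinite. The only almost split sequences with a projective summand $P$ in the middle are those from $\rad P$ to $P/\soc P$.

For an indecomposable $W$ and an almost split triangle $\tau Y\to E\to Y\to\tau Y[1]$, the long exact sequence gives
\begin{equation}\label{mesh}
\dim(W,E)=\dim(W,Y)+\dim(W,\tau Y)-\delta_{W,Y}-\delta_{W[1],Y},
\end{equation}
where $\delta$ is $1$ for isomorphic objects and $0$ otherwise. For periodic $W$, let $\overline W$ be the direct sum of the members of the finite orbit $\Gamma W$. As in \cite{ES}, put
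\[ d_W(Y)=\dim(\overline W,Y).\]
This function is $\Gamma$-invariant. By \eqref{mesh} it is additive on non-periodic components.

\begin{Lemma}\label{test}
If $y\in\supp Y$, there is a periodic $W$ with support $\{y\}$ and $d_W(Y)>0$.
\end{Lemma}

\begin{proof}
Choose $K$ with support $\{y\}$. Then $(K^*\otimes K\otimes Y,Y)\cong(K\otimes Y,K\otimes Y)\ne0$. Take a suitable indecomposable summand of $K^*\otimes K\otimes Y$.
\end{proof}

A non-negative $\tau$-invariant additive function on a component is either zero or everywhere positive. So every non-periodic component carries a positive one. By \cite{HPR}, and since $k$ is algebraically closed, its tree class is one of
\begin{equation}\label{list}
A_\infty;\qquad A_\infty^\infty,\ \tilde A_{12},\ D_\infty;\qquad \tilde D_n,\ \tilde E_6,\ \tilde E_7,\ \tilde E_8.
\end{equation}
A non-periodic component of tree class $A_\infty$ is $\ZZ A_\infty$. We need two more known facts about a non-periodic component $\Theta$.

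\begin{itemize}
\item[(E)] If $\Theta$ has Euclidean tree class, it contains a simple module $L$ and a module $\Omega L'$ with $L'$ simple.
\item[(S)] Let $A\cong k[u]/(u^p)$ be a subalgebra over which $\Lambda$ is free. Then the almost split sequences of $\Theta$ split over $A$.
\end{itemize}
Fact (E) is Webb's argument \cite{We}. Positive additive functions on $\ZZ\Delta$, with $\Delta$ Euclidean, are bounded, whereas dimension is unbounded on $\Theta$. So dimension is not additive, and $\Theta$ contains some $\rad P$. The same holds for $\Omega\Theta$. For (S), compare \cite{CFP,F3}. If $Y\in\Theta$, then $\Lambda\otimes_AY$ has complexity at most $1$. Thus $\Lambda\otimes_AY\to Y$ does not split, and it lifts to the middle term of the sequence ending in $Y$.

\section{Cones of irreducible maps}\label{s:cones}

In this section $\cB$ is a non-simple block of $\Lambda$ \emph{without periodic simple modules}, and $S$ is the direct sum of its simple modules. Note that $\nu S\cong S$, and that $(S,Y)=\Hom_\Lambda(S,Y)$ if $Y$ has no projective summands. Put
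\[\beta_Y(n)=\dim(S,Y[n]),\qquad\text{so that}\qquad\beta_{\tau Y}(n)=\beta_Y(n-2).\]

An irreducible map $f:M\to N$ between non-periodic indecomposable objects of $\cB$ is \emph{balanced} if $d_W(M)=d_W(N)$ for all periodic $W$. For such a map, fix a triangle
\[ M\xrightarrow{f}N\xrightarrow{\pi}C\xrightarrow{\partial}M[1].\]
Let $F(V)\subseteq(V,C)$ be the subspace of maps that factor through $\pi$.

\begin{Lemma}\label{cone}
Let $f$ be balanced.
\begin{enumerate}
\item[(a)] If $v\in(V,C)\setminus F(V)$, then $\pi$ factors through $v$.
\item[(b)] For periodic $W$ we have $\dim F(\overline W)=\frac12d_W(C)$.
\item[(c)] $C$ is indecomposable and periodic.
\item[(d)] $\dim\supp N=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Form a triangle $M\xrightarrow{a}E\xrightarrow{e}V\xrightarrow{\partial v}M[1]$. There is $b:E\to N$ with $ba=f$ and $\pi b=ve$. Since $\partial v\neq0$, the map $a$ is not a split monomorphism. As $f$ is irreducible, $b$ is a split epimorphism. Hence $\pi$ factors through $v$.

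(b) The cokernel of the linear map $(\overline W,f)$ is $F(\overline W)$. Since $\overline W[1]\cong\overline W$, its kernel is isomorphic to $(\overline W,C)/F(\overline W)$. Kernel and cokernel have the same dimension because $f$ is balanced.

(c) We have $\pi\ne0$, since $f$ is not a split epimorphism. Suppose that $\supp C$ contains distinct points $y,y'$, and choose $W,W'$ for them by Lemma \ref{test}. By (b) there are $v\in(\overline W,C)\setminus F(\overline W)$ and $0\neq v'\in F(\overline{W'})$. By (a), $v'$ factors through $\overline W$. This contradicts $(\overline{W'},\overline W)=0$. So $\supp C$ is one point.

Suppose that $C=C'\oplus C''$ with both summands non-zero. Neither inclusion factors through $\pi$, as $N$ is indecomposable and not periodic. By (a), $\pi$ factors through both inclusions. Thus $\pi=0$, a contradiction.

(d) By (c), $\beta_N-\beta_M$ is bounded. An irreducible map $\tau N\to M$ is also balanced, so $\beta_M-\beta_{\tau N}$ is bounded. Hence $\beta_N(n)-\beta_N(n-2)$ is bounded, and $\dim\Ext^n(S,N)$ grows at most linearly. So $N$ has complexity at most $2$, and it is not periodic.
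\end{proof}

Put $E^n=(S[-n],C)$ and $F^n=F(S[-n])$. Each $E^n$ is non-zero, since $C[n]$ has a non-zero socle. The long exact sequence gives
\begin{equation}\label{kercoker}
\ker(S,f[n])\cong E^{n-1}/F^{n-1},\qquad \operatorname{coker}(S,f[n])\cong F^n.
\end{equation}
We regard each $f[n]$ as an irreducible map of modules.

\begin{Lemma}\label{mono}
Let $f$ be balanced.
\begin{enumerate}
\item[(a)] If $f[n]$ is surjective, then $F^{n-1}=0$.
\item[(b)] If $f[n]$ is injective, then every module map $v:V\to C[n]$ which does not factor stably through $\pi[n]$ is surjective. Moreover $F^n=E^n$, and $f[n+1]$ is injective.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The kernel of $f[n]$ is $C[n-1]$, so $(S,C[n-1])\to(S,M[n])$ is injective.

(b) Here $\pi[n]$ is the projection onto the cokernel of $f[n]$. By Lemma \ref{cone}(a), $\pi[n]=vw+z$ for module maps $w$ and $z$, where $z$ factors through a projective module. Since $N[n]$ has no projective summand, the image of $z$ lies in the radical of $C[n]$. Hence $v$ is surjective. The periodic module $C[n]$ is not simple, so no such $v$ has a simple domain. Thus $F^n=E^n\ne0$, and by (a) the map $f[n+1]$ is not surjective.
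\end{proof}

By Lemma \ref{mono} and \eqref{kercoker}, a balanced map is of one of three types.
\begin{enumerate}
\item[(I)] All $f[n]$ are injective. Then $\beta_N(n)>\beta_M(n)$ for all $n$.
\item[(II)] All $f[n]$ are surjective. Then $\beta_N(n)<\beta_M(n)$ for all $n$.
\item[(III)] $f[n]$ is surjective for $n\ll0$ and injective for $n\gg0$. Then $F^n=0$ and $\beta_N(n)<\beta_M(n)$ for $n\ll0$, while $F^n=E^n$ and $\beta_N(n)>\beta_M(n)$ for $n\gg0$.
\end{enumerate}
The type is invariant under $\Gamma$, and it is determined by the values $\beta_N(n)-\beta_M(n)$ for $|n|\gg0$.

\begin{Lemma}\label{exist}
A non-periodic component of $\cB$ of tree class $A_\infty^\infty$, $\tilde A_{12}$ or $D_\infty$ contains a balanced map of type {\rm(III)}.
\end{Lemma}

\begin{proof}
Only finitely many shifts of a non-periodic module are simple. So by \eqref{mesh}, the function $Y\mapsto\beta_Y(n)$ is additive on any given mesh of the component once $|n|\gg0$.

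For $A_\infty^\infty$ and $\tilde A_{12}$, every $d_W$ is constant on the component, so all its irreducible maps are balanced. Let $f:M\to N$ be one of them. Each mesh has two middle terms, say
\[\tau N\to M\oplus M'\to N,\qquad M\to N\oplus N'\to\tau^{-1}M.\]
By additivity, the maps $\tau N\to M'$ and $N'\to\tau^{-1}M$ have the same type as $f$. Hence so do their translates $N\to\tau^{-1}M'$ and $\tau N'\to M$. Repeating this, we extend $f$ to a doubly infinite path of irreducible maps of one type. For dimension reasons these cannot all be injective or all be surjective. So the type is (III).

For $D_\infty$, choose a branch vertex $M$ and meshes
\[ Y_i\to M\to\tau^{-1}Y_i\quad(i=1,2),\qquad M\to N\oplus\tau^{-1}Y_1\oplus\tau^{-1}Y_2\to\tau^{-1}M.\]
Additivity gives $d_W(M)=2d_W(Y_i)=d_W(N)$, so $M\to N$ is balanced. Put $b=\beta_{Y_1}+\beta_{Y_2}$. For $|n|\gg0$ we have
\[2\beta_M(n)=b(n)+b(n+2),\qquad \beta_N(n)+b(n+2)=\beta_M(n)+\beta_M(n+2),\]
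and therefore
\[2\bigl(\beta_N(n)-\beta_M(n)\bigr)=b(n+4)-b(n+2).\]
In type (I) this makes $b(n)$ negative for $n\ll0$. In type (II) it makes $b(n)$ negative for $n\gg0$. Both are impossible.
\end{proof}

The next proposition is the key structural step. For general results on the position of kernels of irreducible maps, see \cite{Kr}.

\begin{Proposition}\label{tube}
Let $C$ be the cone of a balanced map of type {\rm(III)}. Let $\cT$ be the class of finite direct sums of objects from the components that meet $\Gamma C$.
\begin{enumerate}
\item[(a)] These components are tubes, $C$ is quasi-simple, and $d_C(Z)=2$ for every indecomposable $Z\in\cT$.
\item[(b)] Choose $m\ge1$ such that $\nu^m$ and $[m]$ fix all objects of $\cT$ up to isomorphism, and put $\widetilde X=\bigoplus_{0\le i,j<m}\nu^iX[j]$. If $X$ has no non-zero summand in $\cT$, then
\[\dim(\widetilde X,Z)=\ql(Z)\dim(\widetilde X,C)\qquad(Z\in\cT),\]
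where $\ql(Z)$ is the sum of the quasi-lengths of the indecomposable summands of $Z$.
\item[(c)] $\cT$ contains the thick subcategory generated by $C$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) The map $f[n]$ is injective for all $n\gg0$, $C$ is periodic, and $\nu$ preserves dimensions. After shifting $f$ we may therefore assume that $f$ is injective and that $C$ has maximal dimension in $\Gamma C$. By Lemma \ref{mono}(b), any map $C'\to C$ outside $F(C')$, with $C'\in\Gamma C$, is surjective and hence an isomorphism. Also $\mathrm{id}_C\notin F(C)$. So $F(\overline C)$ has codimension $1$ in $(\overline C,C)$, and Lemma \ref{cone}(b) gives $d_C(C)=2$.

The block is representation-infinite, so the component of $C$ is a tube. Let $\ell$ be the quasi-length of $C$. Let $d_i$ be the value of $d_C$ in quasi-length $i$, and put $d_0=0$. A vertex of the tube lies in $\Gamma C$ exactly when it has quasi-length $\ell$. So \eqref{mesh} gives $d_{i+1}+d_{i-1}=2d_i-2\delta_{i,\ell}$, that is,
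\[d_i=id_1-2\max(0,i-\ell).\]
Since all $d_i$ are non-negative, $d_1\ge2$. Now $\ell d_1=d_\ell=2$ forces $\ell=1$ and $d_i=2$ for all $i\ge1$.

(b) A suitable $m$ exists because $\Gamma C$ is finite, and an automorphism of a tube which fixes its quasi-simple vertices is the identity. The function $\dim(\widetilde X,-)$ is $\Gamma$-invariant on $\cT$. By \eqref{mesh} it is additive on the tubes. So it is proportional to the quasi-length.

(c) Consider the objects $Y$ for which $\dim(Y,Z)$ is bounded as $Z$ runs over the indecomposables of $\cT$. They form a thick subcategory, which contains $C$ by (a). Let $Y$ be an indecomposable object in the thick subcategory generated by $C$. Then $\dim(\widetilde Y,-)$ is bounded on the tubes. If $Y\notin\cT$, then (b) gives $(\widetilde Y,C)=0$. Hence $(Y,C[n])=0$ for all $n$, and so $(Y,Y)=0$, a contradiction.
\end{proof}

\section{Unipotent normal subgroups}

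Let $\cN$ be a unipotent normal subgroup of the finite group scheme $\cG$. It acts trivially on all simple $\cG$-modules. It also acts trivially on the coordinate ring $k[\cG/\cN]$, so $\supp k[\cG/\cN]$ contains the image of $\PP(\cN)$.

\begin{Proposition}\label{unip}
Let $\cB$ be as in Section \ref{s:cones}, and let $C$ be the cone of a balanced map of type {\rm(III)}. Then $\supp C\not\subseteq\supp k[\cG/\cN]$.
\end{Proposition}

\begin{proof}
For any $Y$, the space $E(Y)=\bigoplus_{n\in\ZZ}(S[-n],Y)$ is a graded right module over $\Ext^*_\cG(S,S)$. Let $J$ be the ideal of this algebra generated by the homogeneous elements of odd degree.

We claim that $E(C)=E(C)J$. Let $n\gg0$, so that $E^n=F^n$. Choose $j\ll0$ with $F^j=0$ and with $n-j$ positive and odd, and choose $0\ne s\in E^j$. Every element of $E^n$ factors through $\pi$, and $\pi$ factors through $s$ by Lemma \ref{cone}(a). Thus $E^n=s\cdot\Ext_\cG^{n-j}(S,S)\subseteq E(C)J$. Since $C$ is periodic, $E(C)$ has a module automorphism of positive degree. So the inclusion holds for all $n$, which proves the claim. In particular, no power of $J$ annihilates $E(C)$.

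The objects $Y$ such that some power of $J$ annihilates $E(Y)$ form a thick subcategory. It contains every $Y=k[\cG/\cN]\otimes V\cong\operatorname{ind}_\cN^\cG(V|_\cN)$. Indeed, by adjunction the action on $E(Y)$ factors through the restriction map
\[\Ext^*_\cG(S,S)\longrightarrow\Ext^*_\cN(S,S)=H^*(\cN,k)\otimes\End_k(S).\]
The ring $H^*(\cN,k)$ is noetherian and graded-commutative, and $p$ is odd. So its elements of odd degree generate a nilpotent ideal, and the image of $J$ is nilpotent. This thick subcategory does not contain $C$, so the proposition follows from (T).
\end{proof}

The next lemma uses Jordan types as additive functions, as in \cite{CFP,F3}.

\begin{Lemma}\label{eucl1}
If $\cN\ne1$, no non-periodic component of $\cG$ has Euclidean tree class.
\end{Lemma}

\begin{proof}
The group $\cN$ has a subgroup isomorphic to $\GG_{a(1)}$ or $\ZZ/p$. Its group algebra is $A\cong k[u]/(u^p)$. Let $a(Y)$ be the number of one-dimensional summands of $Y|_A$. This function is $\tau$-invariant, and by (S) it is additive on non-periodic components. For $L,L'$ as in (E), we have $a(L)>0$. On the other hand, the summands of $(\Omega L')|_A$ have dimension $p-1$ or $p$, so $a(\Omega L')=0$. These two values cannot occur in one component.
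\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The trivial module is a direct summand of $k[\cG/\cN]$, so $\supp k[\cG/\cN]=\PP(\cG)$. Suppose that a non-periodic component exists. Then $k[\cG/\cN]=\operatorname{ind}_\cN^\cG k$ has complexity at least $2$, and hence so does the trivial $\cN$-module. Thus $\cN\neq1$, and no simple $\cG$-module is periodic. Lemma \ref{exist}, Proposition \ref{unip} and Lemma \ref{eucl1} now exclude every tree class in \eqref{list} other than $A_\infty$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Now let $\cG=G_r$, so that $\Lambda=\Dist(G_r)$. Let $R$ be the unipotent radical of $G$ and put $\bar G=G/R$. Since $R$ is smooth, $G_r/R_r\cong\bar G_r$.

By \cite{SFB}, we may identify $\PP(G_r)$, up to a natural homeomorphism, with the projective variety of non-trivial homomorphisms $\phi:\GG_{a(r)}\to G$ modulo scaling of $\GG_{a(r)}$. The point $x=[\phi]$ lies in $\supp Y$ exactly when $Y$ is not free over $k[u]\cong k[t]/(t^p)$. Here $u\in\Lambda$ is the image of the divided power of degree $p^{r-1}$ in $\Dist(\GG_{a(r)})$. Write $H_x$ for the image of $\phi$. It is isomorphic to $\GG_{a(s)}$ for some $s\ge1$.

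For a subgroup $\cH\subseteq G_r$ we have $\PP(\cH)=\{x:H_x\subseteq\cH\}$ and $\supp(Y|_\cH)=\supp Y\cap\PP(\cH)$. Modules of the form $\Lambda\otimes_{k\cH}V$ are supported in $\PP(\cH)$ \cite[Prop.~1.1]{FR}. The group $G$ acts on $\PP(G_r)$ by conjugation, and the twist $Y^g$ of a module by $g\in G$ has support $g\cdot\supp Y$. As $G$ is connected, $L^g\cong L$ for simple $L$.

If $H_x\not\subseteq R$, then $x$ determines a point $\bar x\in\PP(\bar G_r)$. The stabilizer of $x$ maps into that of $\bar x$, so $\dim\bar G\bar x\le\dim Gx$.

For reductive $G$, fix a Borel subgroup $B=TU$ whose roots are the positive ones, and let $U^-$ be opposite to $U$. The baby Verma module $\widehat Z_r(\lambda)=\Lambda\otimes_{\Dist(B_r)}k_\lambda$ is a $G_rT$-module. Its restriction $Z_r(\lambda)$ to $G_r$ has a simple top. We use the following facts.
\begin{itemize}
\item[(G1)] The category of $G_rT$-modules is Frobenius and has almost split sequences, with $\tau=\Omega^2$. Restriction to $G_r$ preserves indecomposability and almost split sequences, and it preserves and reflects projectivity. Simple $G_r$-modules lift to $G_rT$. See \cite{GG}, \cite[\S3]{FR} and \cite[II.9]{Ja}.
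\item[(G2)] The projective cover of the simple module $\widehat L_r(\lambda)$ is filtered by one copy of $\widehat Z_r(\lambda)$ and by modules $\widehat Z_r(\mu)$ with $\mu>\lambda$. The module $\widehat Z_r(\lambda)$ is simple if and only if it is projective, if and only if $p^r$ divides $\langle\lambda,\alpha^\vee\rangle+1$ for all simple roots $\alpha$. See \cite[II.11.4, II.11.8]{Ja}.
\end{itemize}

\begin{Lemma}\label{orbit}
Let $G$ be reductive and $x\in\PP(G_r)$.
\begin{enumerate}
\item[(a)] If a maximal torus $T$ fixes $x$, then $H_x$ lies in a root subgroup $U_\alpha$. In particular $G$ has no fixed point in $\PP(G_r)$.
\item[(b)] If $\dim Gx\le1$, then some maximal torus fixes $x$, and for the root $\alpha$ in {\rm(a)} the set $\{\pm\alpha\}$ is an irreducible component of the root system.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The torus $T$ normalizes $H_x$. So $\Lie H_x$ is a $T$-stable line with zero $p$-map, and hence is the root space of a root $\alpha$. The maximal ideal of $k[H_x]$ is therefore generated by an element of weight $-\alpha$, and all its weights are of the form $-i\alpha$ with $i\ge1$. The infinitesimal group $H_x$ lies in the big cell $U^-TU$. There $U_\alpha$ is defined by functions of weight $0$ and of weights $-\beta$, for roots $\beta\ne\alpha$, all of which vanish at $1$. These functions vanish on $H_x$, so $H_x\subseteq U_\alpha$. The reflection $s_\alpha$ moves $H_x$ into $U_{-\alpha}$, and so does not fix $x$.

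(b) The boundary of $Gx$ is finite and $G$-stable, so it is empty by (a). Thus $Gx$ is a complete curve, and the reduced stabilizer of $x$ is a parabolic subgroup of codimension $1$. Choose a maximal torus and a Borel subgroup inside it. Its Levi subgroup then has all the positive roots except one simple root $\beta$. So $\{\pm\beta\}$ is a component of the root system. The other simple reflections fix $x$, and hence fix $\alpha$. Therefore $\alpha=\pm\beta$.
\end{proof}

\begin{Lemma}\label{naka}
If a block of $\Dist(G_r)$ has a periodic simple module $L$, then $R\ne1$ and the block is a Nakayama algebra.
\end{Lemma}

\begin{proof}
The support of $L$ is a $G$-fixed point, so $R\neq1$ by Lemma \ref{orbit}(a). Thus $R_r$ contains $\GG_{a(r)}$. This subgroup acts trivially on $L$, and its trivial module has complexity $r$. Hence $r=1$. Periodic $G_1$-modules have period dividing $2$ \cite[Cor.~3.2]{F2}, so $\Omega L\cong\Omega^{-1}L$.

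This module is a submodule of the projective cover of $L$ and a quotient of the injective hull of $L$. So its top and socle are simple, of the form $\nu^{\pm1}L$. Thus exactly one arrow of the Ext-quiver starts at $L$, exactly one ends at $L$, and the neighbours of $L$ are again periodic. The quiver of the block is therefore an oriented cycle.
\end{proof}

The next lemma is known from \cite{F1,F2}. We include a short proof, which like \cite{F2} uses the effect of $\Omega^2$ on weights.

\begin{Lemma}\label{eucl2}
For reductive $G$, no non-periodic component $\Theta$ of $G_r$ has tree class $\tilde D_n$ or $\tilde E_n$.
\end{Lemma}

\begin{proof}
Suppose that $\Theta$ has such a tree class $\Delta$. By (E), it contains a simple module $L$. The projective variety $\supp L$ contains a $T$-fixed point. The corresponding element $u\in\Lambda$ is a $T$-eigenvector, and its weight $\gamma$ is non-zero by Lemma \ref{orbit}(a).

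Choose an orientation of $\Delta$ and a slice $(Y_i)_{i\in\Delta}$ of the covering $\ZZ\Delta\to\Theta$ passing through $L$. As $\Delta$ is a tree, (G1) lets us lift the $Y_i$ one after another to $G_rT$-modules joined by the same arrows. The almost split sequence of $G_rT$-modules ending in $Y_i$ then has non-projective middle summands $Y_j$ for $j\to i$ and $\tau Y_j$ for $i\to j$.

Given a real number $z>0$, choose a homomorphism $X(T)\to\mathbb R_{>0}$ sending $p\gamma$ to $z$. For a $G_rT$-module $Y$, evaluate the character of the non-free part of the graded $k[u]$-module $Y$ under this homomorphism, and call the result $\varphi(Y)$. Then $\varphi(\Omega^2Y)=z\varphi(Y)$ and $\varphi(L)>0$. By (S), our almost split sequences split over $k[u]$, and the splittings can be taken graded. Hence
\[(1+z)\varphi(Y_i)=\sum_{j\to i}\varphi(Y_j)+z\sum_{i\to j}\varphi(Y_j)\qquad(i\in\Delta).\]
This square linear system thus has a non-zero solution for every $z>0$. But its determinant is a polynomial in $z$ with value $1$ at $z=0$, a contradiction.
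\end{proof}

We return to arbitrary $G$.

\begin{Proposition}\label{deform}
Let $C$ and $\cT$ be as in Proposition \ref{tube}, and let $\supp C=\{x\}$. Let $X$ be an indecomposable $G_r$-module with $(X,C[j])\ne0$ for some $j$. Then $X\in\cT$ or $Gx\subseteq\supp X$.
\end{Proposition}

\begin{proof}
Suppose that $X\notin\cT$. The module $S$ has no summand in $\cT$ either. By Proposition \ref{tube}(b) there is a constant $c>0$ with
\begin{equation}\label{prop}
\dim\Ext^1(\widetilde X,Z)=c\,\dim\Ext^1(\widetilde S,Z)\qquad(Z\in\cT).
\end{equation}

Let $g\in G$. Choose a smooth irreducible affine curve $D$ with a morphism $\theta:D\to G$ and points $y_0,y_1$ such that $\theta(y_0)=1$ and $\theta(y_1)=g$. For example, normalize an irreducible curve through $1$ and $g$. Twisting by $\theta$ makes $\cC=C\otimes k[D]$ a $\Lambda\otimes k[D]$-module whose fibre $\cC/\fm_y\cC$ at $y\in D$ is $C^{\theta(y)}$.

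For a module $V$ with minimal projective resolution $P_\bullet$, the complex $\Hom_\Lambda(P_\bullet,\cC)$ consists of finitely generated projective modules over the Dedekind domain $k[D]$. Let $\varrho(V)$ be the rank of its first cohomology. The universal coefficient theorem gives
\begin{align}
\dim\Ext^1(V,C^{\theta(y)})&\ge\varrho(V),\quad\text{with equality for almost all }y,\label{semi}\\
\dim\Ext^1(V,\cC/\fm_{y_0}^n\cC)&=n\varrho(V)+O(1)\quad\text{as }n\to\infty.\label{growth}
\end{align}
Every $C^{\theta(y)}$ is a non-projective module in the block of $C$, so $\varrho(\widetilde S)>0$ by \eqref{semi}.

The module $\cC/\fm_{y_0}^n\cC$ is filtered by $n$ copies of $C$. By Proposition \ref{tube}(c) it lies in $\cT$, up to projective summands. So \eqref{prop} and \eqref{growth} give $\varrho(\widetilde X)=c\,\varrho(\widetilde S)>0$. Now \eqref{semi} at $y_1$ shows that $\Ext^1(\widetilde X,C^g)\neq0$. Hence $gx\in\supp\widetilde X=\supp X$.
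\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The three cases exclude each other. By Lemma \ref{naka} we may assume that $\cB$ is not simple and has no periodic simple module. Then $\cB$ is representation-infinite, and its periodic components are tubes. Suppose that it has a non-periodic component $\Theta\not\cong\ZZ A_\infty$. We must show that (2) holds.

By \eqref{list} and Lemmas \ref{eucl1} and \ref{eucl2}, the tree class of $\Theta$ is $A_\infty^\infty$, $\tilde A_{12}$ or $D_\infty$. Lemma \ref{exist} provides a balanced map $M\to N$ of type (III). Let $C$ be its cone, with $\supp C=\{x\}$, and let $\cT$ be as in Proposition \ref{tube}.

\emph{Step 1: the point $x$.} Since $(N,C)\ne0$ and $N$ is not periodic, Proposition \ref{deform} gives $Gx\subseteq\supp N$. So $\dim Gx\le1$ by Lemma \ref{cone}(d). Proposition \ref{unip}, applied to $\cN=R_r$, gives $H_x\not\subseteq R$. By Lemma \ref{orbit}, the image of $H_x$ in $\bar G$ lies in a root subgroup $U_\alpha$, where $\{\pm\alpha\}$ is a component of the root system of $\bar G$. Choose a positive system containing $\alpha$, and let $B\subseteq G$ be the preimage of the corresponding Borel subgroup. Then $x\in\PP(B_r)$. Applying $s_\alpha$ shows that $Gx\not\subseteq\PP(B_r)$.

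\emph{Step 2: a periodic baby Verma module.} The restriction $C|_{B_r}$ is not injective, since its support contains $x$. The simple $B_r$-modules are one-dimensional, so $\Ext^1_{B_r}(k_\lambda,C)\ne0$ for some character $\lambda$. Put $Z=\Lambda\otimes_{\Dist(B_r)}k_\lambda$. This is the inflation of a baby Verma module of $\bar G_r$, so it is indecomposable. We have $\Ext^1_{G_r}(Z,C)\neq0$, so $Z$ belongs to $\cB$. Its support lies in $\PP(B_r)$, and so does not contain $Gx$. Proposition \ref{deform} gives $Z\in\cT$, whence $\supp Z=\{x\}$.

The group $R_r$ acts trivially on $Z$, so $\PP(R_r)\subseteq\{x\}$. As $x\notin\PP(R_r)$, this set is empty. Thus $R=1$, and $G$ is reductive.

\emph{Step 3: the block.} Let $T'\subseteq T$ be the subtorus with cocharacter lattice $\alpha^\perp$. Let $H$ be the reductive subgroup generated by $T'$ and the $U_\beta$ with $\beta\ne\pm\alpha$. There is a central isogeny $\SL(2)\times H\to G$. It is \'etale, because $\ZZ\alpha^\vee\oplus\alpha^\perp$ has index at most $2$ in the cocharacter lattice of $T$ and $p$ is odd. Hence $G_r\cong\SL(2)_r\times H_r$, and $Z$ is the outer tensor product of baby Verma modules $Z'$ and $Z''$ of the two factors.

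Since $x\notin\PP(H_r)$, the module $Z''$ is projective, and hence simple by (G2). So $\cB$ is Morita equivalent to the block of $\SL(2)_r$ containing $Z'$. The module $Z'$ has complexity $1$. Write $Z'=Z_r(n)$ with $n+1=p^dm$, $p\nmid m$ and $d<r$. By \cite[Thm.~6.2 and the following Example]{FR},
\[Z_r(n)\cong\mathrm{St}_d\otimes Z_{r-d}(m-1)^{[d]},\]
and this module has complexity $r-d$. Here $\mathrm{St}_d$ is the Steinberg module and the superscript denotes a Frobenius twist. Thus $d=r-1$. By \cite[II.10.5]{Ja}, the functor $Y\mapsto\mathrm{St}_d\otimes Y^{[d]}$ is an equivalence from $\SL(2)_1$-modules onto a sum of blocks of $\SL(2)_r$. So $\cB$ is exceptional.
\end{proof}

\section{Proof of Theorem \ref{B}}

Let $G$ be reductive, and let $\cB$ be a block which is neither simple nor exceptional. By Theorem \ref{A} and (G1), each non-projective indecomposable $G_rT$-module $M$ belonging to $\cB$ has a quasi-length, namely that of $M|_{G_r}$. Put
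\[\sigma=\prod_{\alpha>0}\bigl(1+e^{-\alpha}+\dots+e^{-(p^r-1)\alpha}\bigr)\in\ZZ[X(T)],\]
so that $\ch\widehat Z_r(\lambda)=e^\lambda\sigma$. Let $w$ be the common width of the baby Verma modules. By (G2), $\sigma$ divides the character of every projective module, and a non-simple indecomposable projective module has width greater than $w$. This already proves the last sentence of Theorem \ref{B}(a).

Let $M$ have quasi-length $\ell$. By (G1) there are irreducible maps of $G_rT$-modules $M=M_\ell\to\dots\to M_1$, with $M_i$ of quasi-length $i$. Put $M_0=0$. For $1\le i<\ell$ and $j\in\ZZ$ we have almost split sequences
\begin{equation}\label{wing}
0\to\tau^{j+1}M_i\to\tau^jM_{i+1}\oplus\tau^{j+1}M_{i-1}\oplus(\text{projective})\to\tau^jM_i\to0 .
\end{equation}
The following criterion is an analogue for characters of the divisibility of stable Jordan types by the quasi-length \cite{CFP,F3}.

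\begin{Lemma}\label{char}
If a prime $q$ divides $\ell$, then $\sigma$ divides $\ch M$ in $\FF_q[X(T)]$.
\end{Lemma}

\begin{proof}
Work modulo $\sigma$. Since $\tau=\Omega^2$, we have $\ch\tau Y\equiv\ch Y$. So \eqref{wing} gives $\ch M_{i+1}+\ch M_{i-1}\equiv2\ch M_i$, and hence $\ch M\equiv\ell\ch M_1$.
\end{proof}

\begin{Lemma}\label{top}
Let $\psi:P\to P'$ be a non-isomorphism between indecomposable projective $G_rT$-modules. If $a$ is the largest or the smallest height of a weight of $P\oplus P'$, then $\psi$ vanishes on all weight spaces of height $a$.
\end{Lemma}

\begin{proof}
By symmetry between $U$ and $U^-$, assume that $a$ is the largest height. Suppose that $\psi(v)\ne0$ for a weight vector $v$ of height $a$. Then $v$ is fixed by $U_r$, so $\Dist(U_r^-)v$ is a submodule of $P$. It contains the simple socle of $P$.

The module $P'$ is free over the local algebra $\Dist(U^-_r)$. By maximality of $a$, the vector $\psi(v)$ is not in the radical of $P'$ over this algebra. So it generates a free $\Dist(U_r^-)$-module, and $\psi$ is injective on $\Dist(U_r^-)v$. Thus $\psi$ is injective. As $P$ is an injective module and $P'$ is indecomposable, $\psi$ is an isomorphism, a contradiction.
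\end{proof}

\begin{proof}[Proof of Theorem \ref{B}{\rm(a)}]
First let $M=\widehat L_r(\lambda)$. It is a proper quotient of $\widehat Z_r(\lambda)$ by (G2). Every non-zero submodule of $\widehat Z_r(\lambda)$ contains its $U_r^-$-socle, which is the lowest weight line. So $M$ has width less than $w$. Widths add under multiplication in the domain $\FF_q[X(T)]$, so each non-zero multiple of $\sigma$ there has width at least $w$. Since $\dim M_\lambda=1$, the character of $M$ is non-zero modulo every prime $q$. By Lemma \ref{char}, $M$ is quasi-simple.

It follows that every $P/\soc P=\Omega^{-1}(\soc P)$ in the block is quasi-simple. Hence projective summands occur in \eqref{wing} only for $i=1$.

Now let $M$ have quasi-length $\ell\ge2$. Put $X_j=\tau^jM_1$. Let $Q_j$ be the projective summand, possibly zero, of the middle term of the almost split sequence ending in $X_j$. By \eqref{wing} and induction on $i$,
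\[\ch\tau^jM_{i+1}-\ch\tau^{j+1}M_i=\ch X_j-\ch Q_j\qquad(1\le i<\ell).\]
Summing over $0\le j\le\ell-2$, with $i=\ell-1-j$, gives
\begin{equation}\label{sum}
\ch M=\sum_{j=0}^{\ell-1}\ch X_j-\sum_{j=0}^{\ell-2}\ch Q_j.
\end{equation}
A minimal projective resolution of $X_0$ yields an exact sequence
\[0\to X_{\ell-1}\to P_{2\ell-3}\to\dots\to P_0\to X_0\to0.\]
Put $P=\bigoplus_{i=0}^{2\ell-3}P_i$. If $Q_j\ne0$, then $Q_j$ is the projective cover of $X_j=Q_j/\soc Q_j$ and the injective hull of $X_{j+1}=\rad Q_j$. In that case $Q_j\cong P_{2j}\cong P_{2j+1}$. So the second sum in \eqref{sum} is at most $\frac12\ch P$, coefficient by coefficient.

Let $a$ be the largest or the smallest height of a weight of $P$. Write $Y_{(a)}$ for the sum of the weight spaces of height $a$ in a module $Y$. By Lemma \ref{top}, the maps $P_i\to P_{i-1}$ above vanish in height $a$. Exactness gives
\[\dim P_{(a)}=\dim(X_0)_{(a)}+\dim(X_{\ell-1})_{(a)}.\]
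By \eqref{sum}, $\dim M_{(a)}\ge\frac12\dim P_{(a)}>0$. Thus the width of $M$ is at least that of $P$, and hence at least that of an indecomposable projective module belonging to $\cB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}{\rm(b)}]
We show that $\sigma$ does not divide $\ch M$ modulo any prime $q$; Lemma \ref{char} then applies. Contravariant duality interchanges $V(\lambda)$ and $H^0(\lambda)$ and preserves characters. So we may assume that $M$ is a summand of $V(\lambda)$.

The module $\widehat L_r(\lambda)$ is a composition factor of $M$, so it is not projective. By (G2) there is a simple root $\alpha$ such that $n=\langle\lambda,\alpha^\vee\rangle$ satisfies
\[n+1=p^dm,\qquad p\nmid m,\qquad d<r.\]
Let $E_\alpha^{(j)}$ and $F_\alpha^{(j)}$ be the divided powers attached to $\alpha$ and $-\alpha$. They lie in $\Dist(G_r)$ for $j<p^r$. Let $v_0$ be a highest weight vector of $V(\lambda)$. The weights of $V(\lambda)$ in $\lambda+\ZZ\alpha$ are $\lambda-i\alpha$ for $0\le i\le n$, and their weight spaces are the lines spanned by $v_i=F_\alpha^{(i)}v_0$. We have
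\[F_\alpha^{(j)}v_i=\binom{i+j}{j}v_{i+j},\qquad E_\alpha^{(j)}v_i=\binom{n-i+j}{j}v_{i-j}.\]
Suppose that $p^r$ divides $i$, where $0\le i\le n$. By Lucas' theorem,
\[F_\alpha^{(j)}v_i=v_{i+j}\quad(0\le j<p^r,\ i+j\le n),\qquad E_\alpha^{(p^d)}v_i=m\,v_{i-p^d}\quad(i>0).\]
For the second formula, note that $n-i+p^d=p^d(m-i/p^d)+(p^d-1)$ and that $p$ divides $i/p^d$.

In a $G_rT$-decomposition $V(\lambda)=M\oplus M'$, each $v_i$ lies in $M$ or in $M'$. The last two formulas connect all the $v_i$, and $v_0\in M$. So all the $v_i$ lie in $M$.

Choose a linear form $\xi:X(T)\to\mathbb Q$ which vanishes on $\alpha$ and is positive on the other simple roots. For a non-zero element of the domain $\FF_q[X(T)]$, take the sum of its terms on which $\xi$ is maximal. This operation is multiplicative. With $t=e^{-\alpha}$, it sends $\ch M$ to $e^\lambda(1+t+\dots+t^n)$ and $\sigma$ to $1+t+\dots+t^{p^r-1}$.

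If $\sigma$ divided $\ch M$ modulo $q$, then $1-t^{p^r}$ would divide $1-t^{n+1}$. Passing to the group algebra of $X(T)/\ZZ p^r\alpha$ would give $p^r\mid n+1$, contrary to the choice of $\alpha$.
\end{proof}

\end{document}
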